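\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\colon}
\newcommand{\labelto}[1]{\xrightarrow{#1}}
\newcommand{\dar}[2]{\ar@<2pt>[r]^-{#1}\ar@<-2pt>[r]_-{#2}}

\begin{document}

\title[The fundamental theorem of Hopf polyads]{A short proof of the fundamental theorem of Hopf polyads}
\author{Claude}
\date{Autonomous unpublished manuscript}

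\begin{abstract}
We give a short proof of a theorem of Brugui\`eres: the lift of a transitive r-exact left or right Hopf polyad $T$ is a strong comonoidal pseudofunctor. The fusion operator of $T$ induces an invertible Galois operator on the coequalizers which define the lift. Three identities then show that each structure morphism of the lift becomes invertible when tensored with a coalgebra $T_a\un$, and transitivity removes this factor. The method is adapted from Ulbrich's work on Hopf--Galois objects.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

Hopf polyads were defined by Brugui\`eres \cite{Bru} as a common framework for the Hopf monads of \cite{BV,BLV} and for actions of groups on monoidal categories. B\"ohm later showed that those indexed by a groupoid are Hopf monads in a suitable monoidal bicategory \cite{Boh}, and they have also been used in the study of partial group actions \cite{BCK}.

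Roughly speaking, a Hopf polyad is a family of comonoidal functors $T_a\co \C_j\to\C_i$, one for each arrow $a\co j\to i$ of a small category, with products $\mu_{a,b}\co T_aT_b\to T_{ab}$ and units, and with invertible fusion operators. The functor $T_i$ attached to the identity of $i$ is a monad. Under an exactness assumption, each $T_a$ induces a comonoidal functor $\tT_a$ from $T_j$-modules to $T_i$-modules, and these functors form a new polyad $\tT$, the \emph{lift} of $T$. The main theorem of \cite{Bru}, called there the fundamental theorem of Hopf polyads, says that if $T$ is transitive then the structure morphisms $\tmu_{a,b}$, $\tT_a^2$ and $\tT_a^0$ of the lift are all invertible.

The only earlier proof known to us is the original one.\footnote{Statement numbers in \cite{Bru}, and our account of its proof, refer to the arXiv version of November 2015, where the fundamental theorem is Theorem~2.22.} It has three steps. The first and longest shows that $\tT$ is again a Hopf polyad \cite[Theorem~2.20]{Bru}. Both variables of the fusion operator of $\tT$ are reduced to free modules, the correspondence between bimodule functors and functors on module categories is used to evaluate $\tT$ on these, and a chase in a diagram with nine vertices concludes. The second step shows that $\tT$ is again transitive \cite[Lemma~2.24]{Bru}. The third proves the theorem for polyads with invertible units \cite[Lemma~2.23]{Bru}, and this special case is applied to $\tT$.

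The proof given here needs none of these steps. It involves no free modules, no correspondence theorem for bimodule functors, and no fusion operator of $\tT$. Let $q_a\co T_aM\to\tT_aM$ be the quotient morphism which defines the lift, and consider the \emph{Galois operator}
$$G_a(X,M)=(T_aX\otimes q_a)\,T_a^2(X,M)\co T_a(X\otimes M)\to T_aX\otimes\tT_aM.$$
Our one lemma (Lemma~\ref{lem-galois}) observes that $(T_aX\otimes\tmu_{a,b})\,G_a(X,\tT_bN)$ is the morphism induced on coequalizers by the fusion operator of $T$. It is therefore invertible, and so is $G_a$, which is the case where $b$ is an identity. This settles $T_a\un\otimes\tmu_{a,b}$. The counit axiom of $T_a$ then settles $T_a\un\otimes\tT_a^0$, and coassociativity settles $T_a\un\otimes\tT_a^2$. Transitivity is precisely the right to cancel $T_a\un$.

The ideas behind this argument are classical. When $a$ is an identity, $G_a$ is the Hopf operator of Brugui\`eres, Lack and Virelizier, and its invertibility is part of \cite[Theorem~2.15]{BLV}; Aguiar and Chase study analogous operators for comodule-monads \cite{AC}. Our treatment of $\tT_a^2$ is dual to the proof of Ulbrich's theorem that cotensoring with a Hopf--Galois object is a strong monoidal functor \cite{Ulb}, as presented by Bichon \cite[\S1.4]{Bic}. Our treatment of $\tmu_{a,b}$ is parallel to the proof that a morphism of Hopf--Galois objects is invertible, see \cite[Remark~3.11]{Sch} and \cite[\S1.1]{Bic}. What we add is that these arguments work for polyads, where there is no braiding and no antipode, and that a single comparison of coequalizers serves for all of them. None of the results just quoted is used below.

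\subsection*{Organization of the text.}
Section~\ref{sect-prelims} fixes terminology. Section~\ref{sect-polyads} recalls the notions which occur in the statement, and includes the construction of the lift. Section~\ref{sect-fond} contains the whole proof of the theorem; a reader who knows \cite{Bru} needs only formulae \eqref{eq-coeq}--\eqref{eq-mu} before turning to it. Section~\ref{sect-nontrans} is a complement, in which we recover what the original proof yields for polyads which are not transitive.

\section{Preliminaries and notations}\label{sect-prelims}

\subsection{Categories and coequalizers}
We follow the terminology of \cite{Bru}. A parallel pair of morphisms is \emph{reflexive} if it has a common section. In an \emph{r-category} every reflexive pair has a coequalizer, and an \emph{r-exact} functor is one which preserves these coequalizers. A functor is \emph{conservative} if it reflects isomorphisms. The components of a natural transformation are written without their object subscript.

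\subsection{Monoidal categories and transitive coalgebras}\label{sect-trans}
Associativity and unit constraints are suppressed, and the unit object is $\un$. A \emph{monoidal r-category} is a monoidal category which is an r-category and in which all the functors $X\otimes{?}$ and ${?}\otimes X$ are r-exact. A coalgebra $(C,\Delta,\eps)$ in such a category is \emph{transitive} if it satisfies the following conditions:
\begin{enumerate}[(i)]
\item $C\otimes{?}$ is conservative;
\item ${?}\otimes C$ is conservative;
\item $\eps$ is a coequalizer of the pair $(C\otimes\eps,\ \eps\otimes C)$.
\end{enumerate}
We shall use (i) for left Hopf polyads and (ii) for right Hopf polyads. Each of the three conditions implies the others (Remark~\ref{rem-equiv}).

\subsection{Comonoidal functors}
A \emph{comonoidal functor} is a functor $F$ between monoidal categories, together with a natural transformation $F^2(X,Y)\co F(X\otimes Y)\to FX\otimes FY$ and a morphism $F^0\co F\un\to\un$ which are coassociative and counital:
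\begin{gather*}
(FX\otimes F^2(Y,Z))\,F^2(X,Y\otimes Z)=(F^2(X,Y)\otimes FZ)\,F^2(X\otimes Y,Z),\\
(FX\otimes F^0)\,F^2(X,\un)=\id_{FX}=(F^0\otimes FX)\,F^2(\un,X).
\end{gather*}
In particular $(F\un,F^2(\un,\un),F^0)$ is a coalgebra. We call $F$ \emph{strong} if $F^2$ and $F^0$ are invertible. A composite $F'F$ is comonoidal, with $(F'F)^2=F'^2\,F'(F^2)$ and $(F'F)^0=F'^0\,F'(F^0)$. A natural transformation $\varphi\co F\to F'$ is \emph{comonoidal} if $F'^2\,\varphi=(\varphi\otimes\varphi)\,F^2$ and $F'^0\,\varphi=F^0$.

\subsection{Monads}\label{sect-monads}
Let $P$ be a monad on a category $\C$. Its Eilenberg--Moore algebras are called \emph{$P$-modules}, their actions are denoted by $\rho\co PM\to M$, and their morphisms are called \emph{$P$-linear}. The forgetful functor $U$ is conservative, and we usually omit it.

Suppose that $\C$ is an r-category and $P$ is r-exact, and let $q$ be the coequalizer in $\C$ of a reflexive pair of $P$-linear morphisms. Then $P(q)$ and $PP(q)$ are coequalizers too, so the target of $q$ has a unique action for which $q$ is $P$-linear.

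Suppose that $\C$ is monoidal and that $P$, its product and its unit are comonoidal. Then $P$-modules form a monoidal category, where $P$ acts on $M\otimes M'$ by $(\rho\otimes\rho)\,P^2(M,M')$ and on $\un$ by $P^0$, and $U$ is strict monoidal \cite{Moe}. These formulae say that $\rho\co PU\to U$ is comonoidal.

\section{Hopf polyads}\label{sect-polyads}

\subsection{Comonoidal polyads and Hopf polyads}
Let $D$ be a small category. From now on $k\labelto{b}j\labelto{a}i$ denotes a pair of composable arrows of $D$. In subscripts, $\id_i$ is shortened to $i$.

\begin{defi}
A \emph{comonoidal polyad} $T$ with source $D$ is given by monoidal categories $\C_i$, comonoidal functors $T_a\co\C_j\to\C_i$, and comonoidal natural transformations $\mu_{a,b}\co T_aT_b\to T_{ab}$ and $\eta_i\co\id_{\C_i}\to T_i$, such that
$$\mu_{ab,c}\,\mu_{a,b}=\mu_{a,bc}\,T_a(\mu_{b,c})\quad\text{and}\quad \mu_{a,j}\,T_a(\eta_j)=\id_{T_a}=\mu_{i,a}\,\eta_i$$
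for all composable $a,b,c$. It is \emph{strong comonoidal} if every $T_a$ is strong, and \emph{of action type} if every $\mu_{a,b}$ and every $\eta_i$ is invertible. It is \emph{r-exact} if every $\C_i$ is a monoidal r-category and every $T_a$ is r-exact. In that case it is called \emph{transitive} if every coalgebra $T_a\un$ is transitive.
\end{defi}

\begin{defi}
The \emph{fusion operators} of a comonoidal polyad $T$ are the morphisms
\begin{align*}
H^l_{a,b}(X,Y)&=(T_aX\otimes\mu_{a,b})\,T_a^2(X,T_bY)\co T_a(X\otimes T_bY)\to T_aX\otimes T_{ab}Y,\\
H^r_{a,b}(Y,X)&=(\mu_{a,b}\otimes T_aX)\,T_a^2(T_bY,X)\co T_a(T_bY\otimes X)\to T_{ab}Y\otimes T_aX,
\end{align*}
for $X$ in $\C_j$ and $Y$ in $\C_k$. We call $T$ a \emph{left Hopf polyad} if all the $H^l_{a,b}$ are invertible, and a \emph{right Hopf polyad} if all the $H^r_{a,b}$ are.
\end{defi}

\subsection{The lift}\label{sect-lift}
We write out the construction of \cite[\S\S2.4--2.5]{Bru}, which involves neither the Hopf condition nor transitivity. Let $T$ be an r-exact comonoidal polyad, and let $\tC_i$ be the monoidal category of modules over the monad $T_i$. For $M$ in $\tC_j$, form the coequalizer
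\begin{equation}\label{eq-coeq}
\xymatrix@C=3pc{T_aT_jM\dar{\mu_{a,j}}{T_a(\rho)}&T_aM\ar[r]^-{q_a}&\tT_aM}
\end{equation}
in $\C_i$; the pair has the common section $T_a(\eta_j)$. Both arrows of the pair are $T_i$-linear for the actions $\mu_{i,a}$, so $\tT_aM$ has a unique action for which $q_a$ is $T_i$-linear. We obtain a functor $\tT_a\co\tC_j\to\tC_i$, denoted by $T_a\odot_{T_j}{?}$ in \cite{Bru}, and $q_a$ is natural. For $a=\id_j$, the action $\rho$ is a split coequalizer of the pair, and we take $\tT_j=\id$ and $q_j=\rho$.

Associativity and naturality of $\mu$ give, for $N$ in $\tC_k$, two equalities of morphisms $T_aT_bT_kN\to T_{ab}N$:
\begin{equation}\label{eq-pairs}
\mu_{a,b}\,T_a(\mu_{b,k})=\mu_{ab,k}\,\mu_{a,b},\qquad \mu_{a,b}\,T_aT_b(\rho)=T_{ab}(\rho)\,\mu_{a,b}.
\end{equation}

\begin{prop}\label{prop-lift}
The structure of $T$ passes to the quotients: for $M,M'$ in $\tC_j$ and $N$ in $\tC_k$, there are unique morphisms $\tT_a^2(M,M')$, $\tT_a^0$ and $\tmu_{a,b}\co\tT_a\tT_bN\to\tT_{ab}N$ such that
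\begin{gather}
\tT_a^2(M,M')\,q_a=(q_a\otimes q_a)\,T_a^2(M,M'),\qquad \tT_a^0\,q_a=T_a^0,\label{eq-comon}\\
\tmu_{a,b}\,q_a\,T_a(q_b)=q_{ab}\,\mu_{a,b}.\label{eq-mu}
\end{gather}
Together with $\teta_i=\id$, they make $\tT$ a comonoidal polyad. In particular $\tmu_{a,j}=\id$.
\end{prop}

\begin{defi}
This comonoidal polyad $\tT$ is the \emph{lift} of $T$.
\end{defi}

\begin{proof}[Proof of Proposition~\ref{prop-lift}]
Either arrow $f$ of the pair \eqref{eq-coeq} is a comonoidal transformation $T_aT_jU\to T_aU$. Hence the composites
$$(q_a\otimes q_a)\,T_a^2\,f=(q_af\otimes q_af)\,(T_aT_j)^2\quad\text{and}\quad T_a^0\,f=(T_aT_j)^0$$
do not depend on the choice of $f$, which gives \eqref{eq-comon}.

By \eqref{eq-pairs}, $q_{ab}\,\mu_{a,b}$ factors through the coequalizer $T_a(q_b)$, say as $m\,T_a(q_b)$. The composites of $m\,\mu_{a,j}$ and $m\,T_a(\rho)$ with the epimorphism $T_aT_j(q_b)$ are $q_{ab}\,\mu_{a,b}\,\mu_{a,j}$ and $q_{ab}\,\mu_{a,b}\,T_a(\mu_{j,b})$, which are equal. So $m$ factors through $q_a$, which gives \eqref{eq-mu}.

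The morphisms $q_a$, $q_a\,T_a(q_b)$ and $q_a\,T_a(q_b)\,T_aT_b(q_c)$ are natural and $T_i$-linear, and by r-exactness they and their images under $T_i$ are epimorphisms. Cancelling these epimorphisms gives all the remaining assertions. First, the new morphisms are unique. They are natural and $T_i$-linear because the right-hand sides of \eqref{eq-comon} and \eqref{eq-mu} are, $\mu$ being comonoidal and associative. By \eqref{eq-comon}, $\tT_a$ inherits coassociativity and counitality from $T_a$, and $q_a$ is comonoidal. By \eqref{eq-mu}, $\tmu$ then inherits comonoidality and associativity from $\mu$. Finally, $\tT_i^2$, $\tT_i^0$, $\tmu_{a,j}$ and $\tmu_{i,a}$ are identities, since identities satisfy the equations which define them.
\end{proof}

\section{The fundamental theorem}\label{sect-fond}

\begin{thm}[Brugui\`eres]\label{thm-fond}
Let $T$ be an r-exact left or right Hopf polyad. If $T$ is transitive, then its lift $\tT$ is strong comonoidal and of action type.
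\end{thm}

\begin{proof}
Reversing all tensor products commutes with the lift, exchanges $H^l$ with $H^r$, and exchanges conditions (i) and (ii) of Section~\ref{sect-trans}. So we may assume that $T$ is left Hopf. For $X$ in $\C_j$, $M$ in $\tC_j$ and $N$ in $\tC_k$, set
\begin{align*}
G_a(X,M)&=(T_aX\otimes q_a)\,T_a^2(X,M)\co T_a(X\otimes M)\to T_aX\otimes\tT_aM,\\
G_{a,b}(X,N)&=(T_aX\otimes\tmu_{a,b})\,G_a(X,\tT_bN)\co T_a(X\otimes\tT_bN)\to T_aX\otimes\tT_{ab}N.
\end{align*}

\begin{lem}\label{lem-galois}
For any r-exact left Hopf polyad, $G_{a,b}$ is invertible. In particular, so is $G_a=G_{a,j}$.
\end{lem}

\begin{proof}
Apply the r-exact functor $T_a(X\otimes{?})$ to the coequalizer \eqref{eq-coeq} defining $\tT_bN$, and the r-exact functor $T_aX\otimes{?}$ to the one defining $\tT_{ab}N$. We get two coequalizers, which are the rows of the diagram
$$\xymatrix@C=3.2pc@R=2.4pc{
T_a(X\otimes T_bT_kN)\dar{}{}\ar[d]^{H^l_{a,b}(X,T_kN)}
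&T_a(X\otimes T_bN)\ar[r]^-{T_a(X\otimes q_b)}\ar[d]^{H^l_{a,b}(X,N)}
&T_a(X\otimes\tT_bN)\ar[d]^{G_{a,b}(X,N)}\\
T_aX\otimes T_{ab}T_kN\dar{}{}
&T_aX\otimes T_{ab}N\ar[r]_-{T_aX\otimes q_{ab}}
&T_aX\otimes\tT_{ab}N.
}$$
Each vertical arrow has the form $(T_aX\otimes m)\,T_a^2(X,?)$, with $m=\mu_{a,b}$ for the first two and $m=\tmu_{a,b}\,q_a$ for the third. As $T_a^2$ is natural, the two left-hand squares commute by \eqref{eq-pairs}, and the right-hand square commutes by \eqref{eq-mu}. The first two vertical arrows are invertible by hypothesis, hence so is the third.
\end{proof}

Now put $C=T_a\un$. For $M,M'$ in $\tC_j$ and $N$ in $\tC_k$, we have
\begin{align}
(C\otimes\tmu_{a,b})\;G_a(\un,\tT_bN)&=G_{a,b}(\un,N),\label{eq-A}\\
(C\otimes\tT_a^0)\;G_a(\un,\un)&=\id_C,\label{eq-B}\\
(C\otimes\tT_a^2(M,M'))\;G_a(\un,M\otimes M')&=(G_a(\un,M)\otimes\tT_aM')\;G_a(M,M').\label{eq-C}
\end{align}
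Indeed, \eqref{eq-A} is the definition of $G_{a,b}$. In view of \eqref{eq-comon}, equation \eqref{eq-B} is the counit axiom $(C\otimes T_a^0)\,T_a^2(\un,\un)=\id_C$, and equation \eqref{eq-C} is the coassociativity axiom
$$(C\otimes T_a^2(M,M'))\,T_a^2(\un,M\otimes M')=(T_a^2(\un,M)\otimes T_aM')\,T_a^2(M,M')$$
composed with $C\otimes q_a\otimes q_a$.

By Lemma~\ref{lem-galois}, these three equations show that $C\otimes\tmu_{a,b}$, $C\otimes\tT_a^0$ and $C\otimes\tT_a^2$ are invertible. Since $C\otimes{?}$ and the forgetful functor $\tC_i\to\C_i$ are conservative, $\tmu_{a,b}$, $\tT_a^0$ and $\tT_a^2$ are invertible in $\tC_i$. The units $\teta_i$ are identities, so the theorem is proved.
\end{proof}

\begin{rem}
For a left Hopf polyad, neither the construction of the lift nor the proof uses the r-exactness of the functors ${?}\otimes X$. The theorem therefore holds without that assumption, if transitivity is taken to mean that each $T_a\un\otimes{?}$ is conservative.
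\end{rem}

\begin{exa}
Let each $\C_i$ be the category of vector spaces, and let $T_a=A_a\otimes{?}$, where the $A_a$ are coalgebras and the products and units of $T$ come from coalgebra maps. Then $\tT_aM=A_a\otimes_{A_j}M$, and $G_a(\un,M)$ is the map
$$A_a\otimes M\to A_a\otimes(A_a\otimes_{A_j}M),\qquad x\otimes m\mapsto x_{(1)}\otimes(x_{(2)}\otimes m).$$
It is dual in form to the isomorphism $(V\mathbin{\square_H}A)\otimes A\to V\otimes A$, for $A$ an $H$-Galois object and $V$ an $H$-comodule, on which Ulbrich's theorem rests \cite[\S1.4]{Bic}.
\end{exa}

\section{The non-transitive case}\label{sect-nontrans}

The original proof gives some information about the lift when $T$ is not transitive \cite[Theorem~2.20 and Remark~2.25]{Bru}. This also follows from Lemma~\ref{lem-galois}, because a coalgebra can always be cancelled on a certain class of objects. The next lemma is a variant of the argument of \cite[Proposition~1.4]{Bru}.

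Let $(C,\Delta,\eps)$ be a coalgebra in a monoidal r-category. The pair $(C\otimes\eps,\eps\otimes C)$ has the common section $\Delta$. Let $E$ be its coequalizer and $e\co E\to\un$ the morphism induced by $\eps$. Call an object $Y$ \emph{supported by $C$} if $e\otimes Y$ is invertible.

\begin{lem}\label{lem-support}
\begin{enumerate}[(1)]
\item If $\eps\otimes Y$ has a section, then $Y$ is supported by $C$.
\item If $Y$ and $Y'$ are supported by $C$, and $f\co Y\to Y'$ is such that $C\otimes f$ is invertible, then $f$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
The object $E\otimes Y$ is the coequalizer of the pair $(C\otimes\eps\otimes Y,\ \eps\otimes C\otimes Y)$. If $\delta$ is a section of $\eps\otimes Y$, then
$$(C\otimes\eps\otimes Y)(C\otimes\delta)=\id\quad\text{and}\quad(\eps\otimes C\otimes Y)(C\otimes\delta)=\delta\,(\eps\otimes Y).$$
So $\eps\otimes Y$ is a split coequalizer of the same pair, which proves (1). In (2), $C\otimes f$ and $C\otimes C\otimes f$ are invertible, hence so is $E\otimes f$, and $f\,(e\otimes Y)=(e\otimes Y')(E\otimes f)$.
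\end{proof}

\begin{rem}\label{rem-equiv}
Condition (iii) of Section~\ref{sect-trans} says that $e$ is invertible. By Assertion~(1), $e\otimes C$ is always invertible, so (ii) implies (iii). By Assertion~(2), (iii) implies (i). By symmetry, the three conditions are equivalent.
\end{rem}

\begin{prop}[Brugui\`eres]
Let $T$ be an r-exact left (resp.\ right) Hopf polyad. Then every $\tT_a^2$ is invertible, and $\tT$ is a left (resp.\ right) Hopf polyad.
\end{prop}

\begin{proof}
Assume that $T$ is left Hopf and put $C=T_a\un$. Every object $T_aX$ is supported by $C$, because $T_a^2(\un,X)$ is a section of $T_a^0\otimes T_aX$. Since $E\otimes{?}$ preserves the coequalizer \eqref{eq-coeq}, every $\tT_aM$ is supported by $C$, and then so is every $\tT_aM\otimes\tT_aM'$. By \eqref{eq-C} and Lemma~\ref{lem-galois}, neither of which uses transitivity, $C\otimes\tT_a^2$ is invertible. Hence $\tT_a^2$ is invertible by Lemma~\ref{lem-support}.

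Lemma~\ref{lem-galois} also shows that $T_aX\otimes\tmu_{a,b}$ is invertible for every $X$. Taking $X=T_jM$ and $X=M$ and passing to the coequalizer \eqref{eq-coeq}, we find that $\tT_aM\otimes\tmu_{a,b}$ is invertible. So the left fusion operator $(\tT_aM\otimes\tmu_{a,b})\,\tT_a^2(M,\tT_bN)$ of $\tT$ is invertible.
\end{proof}

\end{document}
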